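# A short proof of the Fokkink–Rust–Salo theorem on automorphisms of random substitution subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokkink, Rust and Salo proved that the automorphism group of the subshift of a non-degenerate, primitive, compatible, recognisable random substitution contains an infinite simple group and the automorphism group of every full shift. We give a short, self-contained proof. The embedding comes from two extremal choices and uses no form of recognisability. One argument therefore replaces both of their embedding theorems, and it also covers the random Fibonacci substitution. The simple subgroup comes from a commutator argument, which shows that in the primitive case the alternating shuffle group is itself simple.

## 1. Definitions and results

A *random substitution* $\vartheta$ on a finite alphabet $\Sigma$ assigns to each letter a finite non-empty set of non-empty words. It extends to words by $\vartheta(a_1\cdots a_k)=\vartheta(a_1)\cdots\vartheta(a_k)$ and to sets of words by taking unions, so it can be iterated.

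A word is *legal* if it is a subword of a word in some $\vartheta^n(a)$, with $n\ge0$ and $a\in\Sigma$. The subshift $X\subseteq\Sigma^{\mathbb Z}$ consists of the sequences all of whose subwords are legal. The group $\operatorname{Aut}(X)$ consists of the homeomorphisms of $X$ that commute with the shift $\sigma$.

We call $\vartheta$

- *compatible* if, for each $a$, all words in $\vartheta(a)$ have the same letter counts;
- *primitive* if there is $p\ge1$ such that, for all $a,b$, some word in $\vartheta^p(b)$ contains $a$ (the same then holds for all larger exponents);
- *non-degenerate* if $\#\vartheta(a)\ge2$ for some $a$;
- *branching* if $\sup_n\#\vartheta^n(a)=\infty$ for every $a$.

**Throughout, $\vartheta$ is compatible.** All words in $\vartheta^n(a)$ then have the same length $\lambda_n(a)$, which is non-decreasing in $n$. Since $\vartheta$ takes legal words to legal words, we have:

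> **(R)** If $y\in X$ and each letter $y_i$ is replaced by any word of $\vartheta^n(y_i)$, the result lies in $X$.

A *level-$n$ tiling* of $x\in X$ is a partition of $\mathbb Z$ into intervals, called *tiles*, each labelled by a letter. We require that the labels, read in order, form a point of $X$, and that the content of $x$ on a tile labelled $a$ lies in $\vartheta^n(a)$. We call $\vartheta$ *recognisable* if every $x\in X$ has exactly one level-$1$ tiling. As labels determine lengths, this is Definition 2.3 of [FRS].

For recognisable $\vartheta$, a *level-$n$ shuffle* chooses a permutation of $\vartheta^n(a)$ for each $a$ and applies it to the content of every level-$n$ tile labelled $a$. The *alternating shuffle group* $A$ consists of the shuffles, of all levels, given by even permutations. We check in Section 3 that $A$ is a well-defined subgroup of $\operatorname{Aut}(X)$.

### Previous results

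Fokkink, Rust and Salo [FRS] proved the following.

1. If $\vartheta$ is recognisable and branching, then $A$ contains an infinite simple subgroup (Theorem 3.14).
2. If $\vartheta$ is primitive, non-degenerate and recognisable, then the automorphism group of every full shift embeds in $\operatorname{Aut}(X)$ (Theorem 4.4).
3. If $\vartheta$ is primitive, non-degenerate and of constant length, has disjoint images of letters, and admits a "recognisable word", then $\operatorname{Aut}(\{0,1\}^{\mathbb Z})$ embeds in $\operatorname{Aut}(X)$ (Theorem 6.12).

The first two form their main theorem. I know of no other proofs of these results.

Embeddings of the automorphism group of a full shift are also known for non-trivial mixing shifts of finite type [KR], uncountable sofic shifts [S1], non-trivial strongly irreducible subshifts [BCR], and subshifts containing a suitable periodic arrangement of exchangeable blocks [DHK]. Over $\mathbb Z$, all these subshifts have periodic points, whereas $X$ has none when $\vartheta$ is recognisable [Ru]. Salo [S2] uses large finite simple groups to show that certain product subshifts have automorphism groups that are not residually finite.

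### Results of this paper

**Theorem 1.** *If $\vartheta$ is compatible, primitive and non-degenerate, then $\operatorname{Aut}(B^{\mathbb Z})$ embeds in $\operatorname{Aut}(X)$ for every finite alphabet $B$.*

**Theorem 2.** *If $\vartheta$ is compatible, recognisable and branching, then $A$ contains an infinite simple subgroup. If $\vartheta$ is also primitive, then $A$ itself is infinite and simple.*

These contain statements 1–3. Besides the proofs, two things are new: Theorem 1 has no recognisability hypothesis, and Theorem 2 shows that $A$ itself is simple in the primitive case. For example, Theorem 1 applies to the random Fibonacci substitution $a\mapsto\{ab,ba\}$, $b\mapsto\{a\}$, which neither statement 2 nor statement 3 covers.

A primitive non-degenerate $\vartheta$ is branching (Lemma 1), so both theorems apply under the hypotheses of statement 2. In that case $\operatorname{Aut}(X)$ is not residually finite. It is also non-amenable, because $\operatorname{Aut}(\{0,1\}^{\mathbb Z})$ contains a free group of rank two [BLR].

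The proofs of Theorems 1 and 2 use only compactness and the simplicity of the alternating groups of degree at least five.

## 2. Proof of Theorem 1

In this section $\vartheta$ is primitive, with exponent $p$, and non-degenerate. A word occurs *with bounded gaps* in $x$ if every sufficiently long subword of $x$ contains it.

**Lemma 1.** *For every letter $b$ we have $\#\vartheta^n(b)\to\infty$. Every legal word occurs with bounded gaps in some point of $X$.*

*Proof.* Some $\vartheta(a)$ contains two distinct words, and by compatibility they have length at least two. Put $q=p+1$. Then every $\vartheta^q(b)$ contains at least two words, of length at least two. Hence
$$\lambda_{n+q}(b)\ge2\lambda_n(b)\qquad\text{and}\qquad\#\vartheta^{n+q}(b)\ge2^{\lambda_n(b)}.$$
This proves the first claim. It also gives arbitrarily long legal words, so $X\neq\varnothing$ by compactness.

If $w$ is a subword of a word in $\vartheta^k(a)$, then every $\vartheta^{p+k}(b)$ has a word containing $w$. Substitute these words for the letters of any point of $X$, and apply (R). ∎

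Call a set $W$ of legal words of equal length *exchangeable* if, in any legal word, replacing an occurrence of a member of $W$ by another member gives a legal word.

**Lemma 2.** *There are arbitrarily large exchangeable sets.*

*Proof.* Given $K$, choose $n$ with $\#\vartheta^n(b)\ge K$ for all $b$, and put $\ell=2\max_b\lambda_n(b)$. For possibly empty words $r,s$, let
$$F(r,s)=\{u\in\Sigma^\ell: rus\text{ is legal}\}.$$

Every non-empty $F(r,s)$ has at least $K$ elements. Indeed, if $u\in F(r,s)$, then $rus$ lies in a word of some $\vartheta^m(a)$, and its length forces $m>n$. That word belongs to $\vartheta^n(b_1)\cdots\vartheta^n(b_t)$ for some $b_1\cdots b_t\in\vartheta^{m-n}(a)$. By the choice of $\ell$, one of these $t$ blocks lies wholly inside $u$. It can be replaced by any word of the same set $\vartheta^n(b_i)$.

Now choose $r,s$ so that $F(r,s)$ is non-empty and as small as possible. For any words $r',s'$, the set $F(r'r,ss')$ is contained in $F(r,s)$, so it is either empty or all of $F(r,s)$. This says exactly that $\{rus:u\in F(r,s)\}$ is exchangeable. ∎

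We may assume $\#B\ge2$. Subsets of exchangeable sets are exchangeable, so we can fix an exchangeable set $W$ of size $(\#B)^2$. Let $k$ be the length of its words, and let $w$ be its lexicographically largest word.

By Lemma 1, some point of $X$ contains a word of the form $v=w\alpha w\beta w$. Among the legal words of length $3|v|$ that begin with $v$, let $vz$ be the lexicographically least. Then **$z$ does not contain $w$**, since otherwise we could exchange that occurrence for a smaller word of $W$. Define the *markers*
$$M_u=w\,\alpha\,u\,\beta\,w\,z\qquad(u\in W).$$
They are legal and have length $3|v|$.

**Lemma 3.** *Two markers that occur at different positions in a sequence overlap in fewer than $k$ letters.*

*Proof.* Number the positions of $M_u$ from $0$, and let $j$ be the position where its last occurrence of $w$ starts. This occurrence lies in the suffix $wz$ but not in $z$. So $j$ is independent of $u$, and $j<|v|$.

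Suppose that markers start at $0$ and at $t>0$, and overlap in at least $k$ letters. The second marker supplies occurrences of $w$ at $t$ and at $t+j$. The occurrence at $t$ lies inside the first marker, so $t\le j$. But then $t+j+k\le2j+k<3|v|$, so the occurrence at $t+j$ also lies inside the first marker. This contradicts the definition of $j$. ∎

A *site* of $x\in X$ is a position at which a marker $M_u$ starts. Its *slot* is the interval occupied by the displayed $u$. A slot has at least $k$ letters of its own marker on each side, so by Lemma 3 it meets no other marker. A *rewriting* of $x$ puts arbitrary words of $W$ into its slots.

**Every rewriting of $x$ lies in $X$ and has the same sites as $x$.** To see this, first change one slot. The result lies in $X$ by exchangeability. No site is destroyed, because the slot meets no other marker. No site is created, because undoing the change would destroy it. The general case follows, since both assertions are checked on finite windows, and a finite window meets only finitely many slots.

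It remains to let $\operatorname{Aut}(B^{\mathbb Z})$ act on the slots. We use the conveyor belt of Kim and Roush [KR]; see also [S1].

*Proof of Theorem 1.* By Lemma 1, there are $x^*\in X$ and $N\ge1$ such that every interval of $N$ integers contains a site of $x^*$. In any $x\in X$, call two consecutive sites *linked* if their distance is at most $N$.

Identify $W$ with $B\times B$. Each site $i$ then has two *cells* $i^+$ and $i^-$, each holding a symbol of $B$. Define
$$
\tau(i^+)=\begin{cases}j^+&\text{if $i$ is linked to a site $j>i$,}\\ i^-&\text{otherwise,}\end{cases}
\qquad
\tau(i^-)=\begin{cases}j^-&\text{if $i$ is linked to a site $j<i$,}\\ i^+&\text{otherwise.}\end{cases}
$$
On each chain of linked sites, $\tau$ moves right along the $+$ cells and left along the $-$ cells, turning round at any end of the chain. So $\tau$ is a permutation of the cells. It depends only on the sites, and is therefore unchanged by rewriting.

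For a cell $c$, let $x^c\in B^{\mathbb Z}$ be the sequence whose $t$-th term is the symbol in the cell $\tau^t(c)$. For $f\in\operatorname{Aut}(B^{\mathbb Z})$, let $\hat f(x)$ be the rewriting of $x$ that puts $f(x^c)_0$ in each cell $c$. Since $x^{\tau^t(c)}=\sigma^t(x^c)$ and $f$ commutes with $\sigma$,
$$\hat f(x)^c=f(x^c)\qquad\text{for every cell }c.\tag{1}$$
Hence $\widehat{f\circ g}=\hat f\circ\hat g$ and $\widehat{\mathrm{id}}=\mathrm{id}$.

The map $\hat f$ commutes with the shift by construction. It is continuous because $f(y)_0$ depends on a bounded window of $y$, while $\tau$ and $\tau^{-1}$ are determined locally and move cells by at most $N$. So $f\mapsto\hat f$ is a homomorphism into $\operatorname{Aut}(X)$.

Finally, suppose $f(y)\ne y$. In $x^*$ all consecutive sites are linked, so for $c=i^+$ the cells $\tau^t(c)$, $t\in\mathbb Z$, are distinct. Some rewriting $x$ of $x^*$ therefore has $x^c=y$, and (1) gives $\hat f(x)\ne x$. The homomorphism is injective. ∎

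## 3. Proof of Theorem 2

In this section $\vartheta$ is recognisable and branching. Branching gives arbitrarily long legal words, so $X\ne\varnothing$. Let $\Sigma'$ be the set of letters that occur in $X$. Only these letters can label tiles.

**Lemma 4.** *For each $n\ge1$, every $x\in X$ has exactly one level-$n$ tiling, and this tiling depends continuously on $x$.*

*Proof.* We have $\vartheta^{n+1}(a)=\vartheta(\vartheta^n(a))$. So, by (R), the level-$(n+1)$ tilings of $x$ are exactly those obtained by taking a level-$1$ tiling of $x$ and grouping its tiles according to a level-$n$ tiling of its label sequence. Existence and uniqueness follow by induction.

Let $C_{a,j}$ be the set of points whose level-$n$ tile containing $0$ has label $a$ and starts at $-j$. It is compact, being the image under concatenation of the compact set
$$\{(y_i,u_i)_{i\in\mathbb Z}: y\in X,\ y_0=a,\ u_i\in\vartheta^n(y_i)\}.$$
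The finitely many sets $C_{a,j}$, with $0\le j<\lambda_n(a)$, partition $X$. Hence they are clopen, which is the asserted continuity. ∎

By (R) and Lemma 4, a level-$n$ shuffle is a continuous, shift-commuting map $X\to X$ that preserves the level-$n$ tiling. Thus
$$\Gamma_n=\prod_{a\in\Sigma'}\operatorname{Sym}(\vartheta^n(a))$$
acts on $X$ by automorphisms. The action is faithful because, by (R), each word of $\vartheta^n(a)$ fills a tile labelled $a$ in some point. We regard $\Gamma_n$ as a subgroup of $\operatorname{Aut}(X)$. Its commutator subgroup is
$$A_n=\prod_{a\in\Sigma'}A_{n,a},\qquad A_{n,a}=\operatorname{Alt}(\vartheta^n(a)).$$

Let $m>n$ and $a\in\Sigma'$. The content of a level-$m$ tile labelled $a$ lies in $\vartheta^n(v)$ for some $v\in\vartheta^{m-n}(a)$, and any such $v$ cuts the tile into level-$n$ tiles. Cutting every level-$m$ tile of a point in this way yields its unique level-$n$ tiling. So there is only one choice of $v$, that is,
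$$\vartheta^m(a)=\bigsqcup_{v\in\vartheta^{m-n}(a)}\vartheta^n(v).\tag{2}$$

A level-$n$ shuffle permutes each set $\vartheta^n(v)$, block by block, so by (2) it is also a level-$m$ shuffle. Hence $\Gamma_n\le\Gamma_m$, and taking commutator subgroups gives $A_n\le A_m$. In particular, $A=\bigcup_nA_n$ is a group.

Equation (2) also shows that $\#\vartheta^m(a)$ is non-decreasing in $m$. By branching, it tends to infinity. From now on we consider only levels $n$ with $\#\vartheta^n(a)\ge5$ for all $a\in\Sigma'$, so that every $A_{n,a}$ is non-abelian simple.

For $g=(g_a)\in A_n$, put
$$S_n(g)=\{a\in\Sigma':g_a\ne1\},\qquad P_n(g)=\prod_{a\in S_n(g)}A_{n,a}.$$

**Lemma 5.** *A subgroup $H\le A$ that contains $g$ and is normalised by $P_n(g)$ contains $P_n(g)$.*

*Proof.* For $a\in S_n(g)$, choose $t\in A_{n,a}$ that does not commute with $g_a$. The commutator $[g,t]$ is a non-trivial element of $H\cap A_{n,a}$. This intersection is normal in the simple group $A_{n,a}$, so it is all of $A_{n,a}$. ∎

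*Proof of Theorem 2.* Suppose first that $\vartheta$ is primitive. Let $1\ne g\in A_n$, say $g_a\ne1$. For $m\ge n+p$ and any $b\in\Sigma'$, some $v\in\vartheta^{m-n}(b)$ contains $a$. So $g$ moves a word of $\vartheta^n(v)\subseteq\vartheta^m(b)$. Thus $P_m(g)=A_m$ for all large $m$, and by Lemma 5 every normal subgroup of $A$ containing $g$ equals $A$. So $A$ is simple. It is infinite because $\#A_m\to\infty$.

In general, choose $1\ne g\in A$ minimising the positive integer
$$\mu(g)=\liminf_{n\to\infty}\#S_n(g).$$
By Lemma 5, $P_n(g)$ is the normal closure of $g$ in $A_n$ whenever $g\in A_n$. So these groups increase with $n$. Their orders tend to infinity, so their union $P$ is an infinite group.

Let $1\ne h\in P$. For all large $n$ we have $S_n(h)\subseteq S_n(g)$ and $\#S_n(h)\ge\mu(g)$. For infinitely many $n$ we have $\#S_n(g)=\mu(g)$. Hence $P_n(h)=P_n(g)$ for infinitely many $n$. By Lemma 5, every normal subgroup of $P$ containing $h$ equals $P$. So $P$ is simple. ∎

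## 4. Comparison and credit

| Step | In [FRS] | Here |
|---|---|---|
| Finding where a point can be changed | Local recognisability (§5); separately, the theory of recognisable words (6.3–6.8) | A context with the fewest fillings (Lemma 2) |
| Building markers | An auxiliary substitution, Gohlke's entropy formula and a dense orbit (Lemma 6.9) | A lexicographically least extension (Lemma 3) |
| The embedding | Two constructions, and the Kim–Roush theorem to change alphabets | One construction, for every alphabet |
| Continuity and nesting of shuffles | Local recognisability, and cited results on powers and the disjoint set condition | Lemma 4 and equation (2) |
| The simple subgroup | Goursat's lemma, an inductive classification of normal subgroups, and a chain condition | One commutator (Lemma 5) |

The main saving is that an automorphism need not know how a point is tiled. It only needs to know that a given replacement is legal, and Lemma 2 deduces this from the mere existence of a decomposition into blocks.

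The shuffle groups, and the idea of seeking a simple normal subgroup of $A$, come from [FRS]. The conveyor belt comes from [KR] and is also used in [FRS, Theorem 6.12]. Exchangeable patterns inside markers appear as "egg markers" in [BCR] and as exchangeable blocks in [DHK]. The minimal choice in Lemma 2 is modelled on the classical construction of synchronising words for sofic shifts. Removing a pattern by ordered replacements is a familiar device for shifts of finite type; compare [QT]. Lemma 5 is standard group theory.

Recognisability cannot simply be dropped from the assertion about infinite simple subgroups: the random period doubling subshift has a residually finite automorphism group [FRS, §6].
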